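\documentclass[reqno,12pt]{amsart}
\usepackage{amssymb,enumerate}
\numberwithin{equation}{section}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{hyp}[thm]{Hypotheses}

\newcommand\At{{\bf A}}
\newcommand\Bt{{\bf B}}
\newcommand\Vt{{\bf V}}
\newcommand\Xt{{\bf X}}
\newcommand\mt{{\bf m}}
\newcommand\R{{\mathbb R}}
\newcommand\D{{\mathbb D}}
\newcommand\T{{\mathbb T}}
\newcommand\Ical{{\mathcal I}}
\newcommand\Kcal{{\mathcal K}}
\newcommand\Ccal{{\mathcal C}}
\newcommand\Dcal{{\mathcal D}}
\newcommand\Rcal{{\mathcal R}}
\newcommand\BH{{\mathcal B(\mathcal H)}}
\newcommand\Tr{{\mathrm{Tr}}}
\newcommand\la{\lambda}
\DeclareMathOperator{\Log}{Log}

\begin{document}

\title[Trace formula for arbitrary commuting contractions]{The second order trace formula for arbitrary tuples of commuting contractions}
\author{Claude}
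\date{Autonomous unpublished manuscript}

\begin{abstract}
Koplienko's trace formula is proved for any two $n$-tuples of commuting contractions with Hilbert--Schmidt differences and, more generally, for traces on normed ideals. The tuples need not have normal dilations, satisfy the von Neumann inequality, or be joined by a path of commuting tuples.
\end{abstract}

\maketitle

\section{Introduction.}

For self-adjoint operators $H_0$ and $V$, with $V$ of trace class, Krein \cite{Krein} represented $\Tr(f(H_0+V)-f(H_0))$ as the integral of $f'$ against a function independent of $f$. If $V$ is only Hilbert--Schmidt, then the linear term has to be subtracted, and Koplienko \cite{Kop} found $\eta\in L^1(\R)$ such that
\begin{equation}\label{Kop}
\Tr\Big(f(H_0+V)-f(H_0)-\frac{d}{ds}\Big|_{s=0}f(H_0+sV)\Big)=\int_\R f''(\la)\,\eta(\la)\,d\la .
\end{equation}
Thus the trace of the Taylor remainder is controlled by the supremum of $f''$. The formula was carried over to contractions in \cite{PS} and to traces on normed ideals in \cite{DS}.

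Let $\At=(A_1,\dots,A_n)$ and $\Bt=(B_1,\dots,B_n)$ be tuples of commuting contractions, let $V_j=B_j-A_j$, and put
\[
\Rcal(f)=f(\Bt)-f(\At)-\frac{d}{ds}\Big|_{s=0}f(\At+s\Vt).
\]
Let $\tau$ be a positive bounded trace on a normed ideal $\Ical$ (see Hypotheses \ref{hypI}). The basic example is the canonical trace on the trace class, for which $\Ical^{1/2}$ is the Hilbert--Schmidt class. Skripka obtained the following multivariate version of \eqref{Kop}.

\begin{thm}\cite[Theorem 4.8]{S}\label{Sthm}
Let $V_j\in\Ical^{1/2}$, $1\le j\le n$, and suppose that
\begin{enumerate}[(a)]
\item the operators $V_1,\dots,V_n$ commute,
\item for each $s\in[0,1]$, the tuple $\At+s\Vt$ dilates to a tuple of commuting normal contractions.
\end{enumerate}
Then there are finite measures $\nu_{ij}$ on $\T^n$ such that, for $f$ holomorphic near the closed unit polydisc,
\begin{equation}\label{tf}
\tau(\Rcal(f))=\sum_{j}\int_{\T^n}\frac{\partial^2f}{\partial z_j^2}\,d\nu_{jj}
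+2\sum_{i<j}\int_{\T^n}\frac{\partial^2f}{\partial z_i\partial z_j}\,d\nu_{ij}.
\end{equation}
\end{thm}

Condition (a) says that the whole segment from $\At$ to $\Bt$ consists of commuting tuples. Commuting paths are also used in the subsequent papers \cite{CGPU,CGP}, which treat unbounded operators and remainders of higher order. Condition (b) goes deeper. A commuting pair of contractions always has a unitary dilation \cite{Ando}, but a triple need not have one \cite{Parrott} and can violate the von Neumann inequality \cite{Var}. The general substitute for that inequality in \cite{Hartz} loses a power of the logarithm of the degree, and such a loss would not allow representation by measures. A dilation of $\At$ is still required in the version of \eqref{tf} for singular traces \cite[Proposition 4.10]{S}.

We prove (see Theorem \ref{main}) that \emph{neither {\rm(a)} nor {\rm(b)} is needed}. For every $n$ and any two tuples of commuting contractions with $V_j\in\Ical^{1/2}$, the formula \eqref{tf} holds with
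\[
\sum_{i\le j}\|\nu_{ij}\|\le C_n\max_k\tau(|V_k|^2),
\]
where $C_n$ depends only on $n$.

The formula follows from an estimate for polynomials $F(z,w)$ in $2n$ variables that vanish on the diagonal $z=w$ (see Theorem \ref{est}):
\begin{equation}\label{estintro}
\tau\big(|F(\At,\Bt)|^2\big)^{1/2}\le C_n\|\partial F\|_\infty\max_k\tau(|V_k|^2)^{1/2}.
\end{equation}
Here $\|\partial F\|_\infty$ is the largest supremum norm of a first order partial derivative. The closest earlier estimates concern $F(z,w)=f(z)-f(w)$ and rely on unitary dilations; see \cite{KS} for single contractions and \cite{Peller} for pairs and functions in a Besov class.

In the absence of dilations we argue as follows. Let $L_k$ be left multiplication by $A_k$ and $R_k$ right multiplication by $B_k$. The operators $U_k=L_kR_k^*$ commute with each other and with all $L_j$, so they generate a multiparameter square function compatible with the functional calculus of $L$. Its terms carry high powers of the $L_k$. By an observation of Hartz \cite{Hartz}, such powers remove the logarithmic loss for the low frequencies of a polynomial. The high frequencies are controlled by means of the relations $(L_j-R_j)V_k=(L_k-R_k)V_j$, which express commutativity of the two tuples. Obtaining a functional calculus from square functions is an idea of McIntosh \cite{McI}; see \cite{KW} for operator coefficients.

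The method is specific to the Hilbert space norm in \eqref{estintro}. It does not remove (a) and (b) from the first order formula \cite[Theorem 3.9]{S}, and we make no claim about that formula.

\section{Preliminaries and notations.}

We write $X\lesssim Y$ or $X=O(Y)$ if $|X|\le CY$ with $C$ depending only on $n$, and we put $\Log t=1+\log t$. The letters $m,r,s,\mu,\la$, when they denote scales, run over $\Dcal=\{1,2,4,\dots\}$. By Young's inequality we mean the convolution inequality $\ell^1*\ell^2\subset\ell^2$ on the group $2^{\mathbb Z}$.
\medskip

\paragraph{\bf Multivariate operator functions.}
Let $\Ccal_n$ be the set of $n$-tuples of commuting contractions on a Hilbert space. If $f=\sum c_\gamma z^\gamma$ is holomorphic near $\overline{\D}^n$, then $f(\Xt)=\sum c_\gamma X_1^{\gamma_1}\cdots X_n^{\gamma_n}$, whether or not the $X_j$ commute. For a polynomial $F=\sum c_{\alpha\beta}z^\alpha w^\beta$ and $\At,\Bt\in\Ccal_n$, we set $F(\At,\Bt)=\sum c_{\alpha\beta}\At^\alpha\Bt^\beta$. The norm $\|\cdot\|_\infty$ is taken over the closed unit polydisc.

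Dilations will be used only for one or two operators at a time, in the following form.

\begin{lemma}\cite{Ando}\label{ando}
If $\Xt\in\Ccal_2$ and $q_i$ are polynomials with $\sum_i|q_i|^2\le c^2$ on $\T^2$, then the row and the column with entries $q_i(\Xt)$ have norm at most $c$.
\end{lemma}

It is proved in \cite[Section 2]{Hartz} that, for a contraction $X$ and operators $C_t$ commuting with $X$,
\[
\Big\|\sum_{t=N'}^NC_tX^t\Big\|\le\Big(2+\frac1\pi\log\frac{N+1}{N'+1}\Big)\sup_{|\zeta|\le1}\Big\|\sum_{t=N'}^NC_t\zeta^t\Big\|.
\]
Substituting the operators one at a time gives the next bound.

\begin{lemma}\label{hartz}
If the degree in $z_k$ of every monomial of a polynomial $p$ lies in $[N_k',N_k]$, $1\le k\le n$, then
\[
\|p(\Xt)\|\lesssim\|p\|_\infty\prod_{k=1}^n\Log\frac{N_k+1}{N_k'+1},\qquad\Xt\in\Ccal_n.
\]
\end{lemma}
\medskip

\paragraph{\bf Polynomials.}
For $N>0$ and a polynomial $P$ in at most $2n$ variables, let
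\[
\|P\|_N=\|P\|_\infty+N^{-1}\|\partial P\|_\infty .
\]
This norm is submultiplicative and can be computed on the torus. Hence multiplication or division by a monomial of degree $O(N)$ changes it by a bounded factor. If $P$ has degree at most $N$ in a variable $x$, then $\|\partial_xP\|_\infty\le N\|P\|_\infty$ by Bernstein's inequality. If, in addition, $P$ vanishes for $x=y$, where $y$ is another variable, then integration along the segment from $y$ to $x$ gives
\begin{equation}\label{div}
\|P/(x-y)\|_\infty\le\|\partial_xP\|_\infty\le N\|P\|_\infty .
\end{equation}

Select a group of variables. A function $\varphi$ on $\R$ acts as a multiplier, multiplying by $\varphi(t)$ the homogeneous component of degree $t$ in these variables. If $\varphi$ is supported in an interval of length $O(\mu)$ and $|\varphi^{(j)}|\le c\mu^{-j}$ for $j=0,1,2$, then the multiplier has norm $O(c)$ with respect to $\|\cdot\|_\infty$. Indeed, it is a convolution over the circle with a kernel of $L^1$-norm $O(c)$.

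Fix a smooth $\sigma$ equal to $1$ on $[-1,1]$ and to $0$ outside $(-2,2)$. Let $S_\mu$ be the multiplier $\sigma(t/\mu)$, and let $\Delta_1=S_1$ and $\Delta_\mu=S_\mu-S_{\mu/2}$ for $\mu\ge2$. For $\mu\ge2$, only degrees in $(\mu/2,2\mu)$ occur in $\Delta_\mu P$. Since the Euler operator is the multiplier $t$,
\begin{equation}\label{LP}
\|S_\mu P\|_\infty\lesssim\|P\|_\infty,\qquad
\|\Delta_\mu P\|_\infty\lesssim\|P\|_N\min(1,N/\mu),\quad\mu\ge2.
\end{equation}
The second bound also holds for $\mu=1$ if $P$ has no component of degree zero.

For positive integers $t$ we use the polynomials
\begin{gather*}
b_t(\zeta)=\frac1t\sum_{j=0}^{t-1}\zeta^j,\qquad\psi_t(\zeta)=(1-\zeta^t)\,b_t(\zeta),\\
M_t(x,y)=\frac1t\sum_{j=0}^{t-1}x^{t-1-j}y^j,\qquad J_t(x,y)=x^t-y^t=t(x-y)M_t(x,y).
\end{gather*}
On the closed bidisc,
\begin{equation}\label{MJ}
|M_t|\le\min\Big(1,\frac2{t|x-y|}\Big),\qquad|J_t|\le\min(2,t|x-y|).
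\end{equation}
\medskip

\paragraph{\bf Normed ideals.}
We work in the setting of \cite{DS,S}.

\begin{hyp}\label{hypI}
$\Ical$ is an ideal of $\BH$ with a complete norm that dominates a multiple of the operator norm and satisfies $\|XYZ\|_\Ical\le\|X\|\|Y\|_\Ical\|Z\|$. The trace $\tau$ on $\Ical$ is positive and $\|\cdot\|_\Ical$-bounded. On the ideal $\Ical^{1/2}=\{X:X^*X\in\Ical\}$ we have $\|XY\|_\Ical^2\le\|X^*X\|_\Ical\|Y^*Y\|_\Ical$. The tuples $\At,\Bt\in\Ccal_n$ satisfy $V_j=B_j-A_j\in\Ical^{1/2}$, $1\le j\le n$.
\end{hyp}

By the polar decomposition, $\tau(X^*X)=\tau(XX^*)$ for $X\in\Ical^{1/2}$. By polarization, $\tau(XY)=\tau(YX)$ for $X,Y\in\Ical^{1/2}$. Therefore, left and right multiplications by contractions are contractions for the semi-inner product $\langle X,Y\rangle=\tau(Y^*X)$, and the adjoint of right multiplication by $B$ is right multiplication by $B^*$. Sections \ref{sec3} and \ref{sec4} use only the following abstract form of this structure.

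\begin{hyp}\label{hypK}
$L_1,\dots,L_n,R_1,\dots,R_n$ are commuting operators of norm less than $1$ on a Hilbert space $\Kcal$, and $L_jR_k^*=R_k^*L_j$ for all $j,k$.
\end{hyp}

Under these hypotheses, put $U_k=L_kR_k^*$ and $\nabla_k=L_k-R_k$. The operators $L_j$, $R_j^*$, $U_j$, $1\le j\le n$, form a commuting family. Note that $R_k^*$ need not commute with $R_j$. For $h\in\Kcal$, let
\begin{gather*}
\|\nabla h\|=\max_k\|\nabla_kh\|,\qquad|h|_N=\|h\|+N\|\nabla h\|,\\
\omega(h,N)=\max_k\max_{t\le N}\|(L_k^t-R_k^t)h\|\le\min(2\|h\|,N\|\nabla h\|).
\end{gather*}

\section{Estimates at one scale.}\label{sec3}

Hypotheses \ref{hypK} are assumed throughout this section.

\begin{lemma}\label{sq}
For every $k$ and $h\in\Kcal$,
\[
\sum_m\|\psi_m(U_k)h\|^2\lesssim\|h\|^2\lesssim\sum_m\|L_k^{4(m-1)}\psi_m(U_k)h\|^2 .
\]
\end{lemma}

\begin{proof}
Let $\varrho(t)=\min(t,1/t)$, so that $\sum_m\varrho(mt)^2\lesssim1$. Since $|\psi_m(\zeta)|\lesssim\varrho(m|1-\zeta|)$, the first inequality follows from Lemma \ref{ando}.

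Put $p_m=\zeta^{4(m-1)}b_m$. Then $p_1=1$ and $p_{2m}=p_m\zeta^{4m}(1+\zeta^m)/2$. Thus $p_m-p_{2m}=\zeta^{4(m-1)}\psi_m\,e(\zeta^m)$ for a fixed polynomial $e$. Let $\chi_0(t)=3t^2-2t^3$, and let $q$ be its divided difference, which vanishes at $(0,0)$ and at $(1,1)$. We have
\[
\chi_0(p_m)-\chi_0(p_{2m})=\varphi_m\,\zeta^{4(m-1)}\psi_m,\qquad\varphi_m=e(\zeta^m)\,q(p_m,p_{2m}).
\]
The bounds $|p_m|\lesssim1/(m|1-\zeta|)$ and $|1-p_m|\lesssim m|1-\zeta|$ give $|\varphi_m|\lesssim\varrho(m|1-\zeta|)$. Hence the row $(\varphi_m(U_k))_m$ has norm $O(1)$. As $p_m(U_k)\to0$,
\[
h=\sum_m\varphi_m(U_k)\,R_k^{*4(m-1)}L_k^{4(m-1)}\psi_m(U_k)h,
\]
which proves the second inequality.
\end{proof}

Denote
\[
\Gamma^k_{\la,m}=\psi_m(U_k)L_k^{2\la m},\qquad Q^k_T(h)=\|R_k^Th\|^2-\|R_k^{3T}h\|^2 .
\]

\begin{lemma}\label{gain}
Let $M_t$ and $J_t$ be evaluated at $(L_k,R_k)$.
\begin{enumerate}[(i)]
\item If $m\le s$, then $\|\psi_m(U_k)M_s\|+\|\psi_s(U_k)J_m\|\lesssim(m/s)^{1/2}$.
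\item $\|\Gamma^k_{\la,m}h\|^2\lesssim\la^{-1}Q^k_{\la m}(h)+(\la m)^2\|\nabla h\|^2$.
\item $\sum_{m:\,\la^2m\le N}\|\Gamma^k_{\la,m}h\|^2\lesssim\la^{-1}|h|_N^2$.
\end{enumerate}
\end{lemma}

\begin{proof}
We omit $k$. The operator $D=(1-R^{*m}R^m)^{1/2}$ commutes with $L$ and $L^*$, and
\begin{equation}\label{alg}
1-U^m=D^2-R^{*m}J_m,\qquad J_m=D^2L^m-(1-U^m)R^m .
\end{equation}
Since $\|DR^th\|^2=\|R^th\|^2-\|R^{t+m}h\|^2$, telescoping gives
\begin{equation}\label{tel}
\sum_{t_0\le t<t_1}\|DR^th\|^2\le m\big(\|R^{t_0}h\|^2-\|R^{t_1+m}h\|^2\big).
\end{equation}

(i) By convexity and \eqref{tel}, both $\|DM_sh\|^2$ and $\|D\,b_s(U)^*h\|^2$ are at most
\[
\frac1s\sum_{t<s}\|DR^th\|^2\le\frac ms\|h\|^2 .
\]
Also $J_mM_s=\frac msM_mJ_s$ and $(1-\zeta^m)b_s=\frac ms(1-\zeta^s)b_m$. The two estimates now follow from the two identities in \eqref{alg}.

(ii) Let $T=\la m$ and $T\le t<2T$. Then $\|L^{2T}h-L^{2T-t}R^th\|\le2T\|\nabla h\|$. By \eqref{alg},
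\[
\|(1-U^m)L^{2T-t}R^th\|\le\|DR^th\|+m\|\nabla h\|.
\]
Thus $\|\Gamma_{\la,m}h\|\lesssim\|DR^th\|+T\|\nabla h\|$. Square this, average over $t$, and use \eqref{tel}.

(iii) This follows from (ii), because $\sum_{T\in\Dcal}Q_T(h)\le2\|h\|^2$.
\end{proof}

We introduce the seminorms
\begin{align*}
\Theta_\la(h,N)&=\Big(\sum_{k=1}^n\sum_m\min\Big(1,\frac N{\la^4m}\Big)^2\|\Gamma^k_{\la,m}h\|^2\Big)^{1/2},\\
[h]_N&=\|h\|+\sum_{\la\ge2}(\Log\la)^n\,\Theta_\la(h,N).
\end{align*}

\begin{lemma}\label{theta}
Let $K\ge1$, and let $Y$ be a polynomial in the operators $L_j$ and $R_j^*$.
\begin{enumerate}[(i)]
\item $\Theta_\la(Yh,KN)\le K\|Y\|\,\Theta_\la(h,N)$.
\item $\Theta_\la(h,N)\lesssim\min(\|h\|,\la^{-1/2}|h|_N)$.
\item $[h]_N\lesssim\Log^{n+1}(N/s)\,|h|_s$ for $1\le s\le N$.
\end{enumerate}
\end{lemma}

\begin{proof}
Assertion (i) holds because $Y$ commutes with $\Gamma^k_{\la,m}$. By Lemma \ref{sq},
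\begin{equation}\label{triv}
\sum_m\|\Gamma^k_{\la,m}h\|^2\lesssim\|h\|^2 .
\end{equation}
This is the first bound in (ii). For the second, use Lemma \ref{gain}(iii) for the terms with $\la^2m\le N$. In the remaining terms the minimum is at most $\la^{-2}$, and \eqref{triv} applies. By (i) and (ii), $\Theta_\la(h,N)\lesssim\min(1,\la^{-1/2}N/s)|h|_s$, and summation over $\la$ gives (iii).
\end{proof}

The next proposition is our replacement for the von Neumann inequality.

\begin{prop}\label{vN}
For every polynomial $p$ in $n$ variables, $N>0$, and $h\in\Kcal$,
\[
\|p(L)h\|\lesssim\|p\|_N\,[h]_N .
\]
\end{prop}

\begin{proof}
For $\mt\in\Dcal^n$, let $\psi_\mt=\prod_k\psi_{m_k}(U_k)$ and $z_\mt=\prod_kz_k^{4(m_k-1)}$. Applying Lemma \ref{sq} in each variable gives
\begin{equation}\label{multi}
\|p(L)h\|^2\lesssim\sum_\mt\|(z_\mt p)(L)\,\psi_\mt h\|^2 .
\end{equation}
Let $p_{\mt,\la}$ be obtained from $p$ by applying $S_{\la^4m_k}$ in the variable $z_k$, for every $k$. Then
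\[
p=p_{\mt,2}+\sum_{\la\ge2}(p_{\mt,2\la}-p_{\mt,\la}).
\]
By Lemma \ref{hartz}, $\|(z_\mt p_{\mt,2})(L)\|\lesssim\|p\|_\infty$. By Lemma \ref{sq}, this term contributes $O(\|p\|_\infty\|h\|)$ to the $\ell^2$-norm in \eqref{multi}.

Changing one cutoff at a time, write $p_{\mt,2\la}-p_{\mt,\la}$ as a sum of $n$ polynomials. The $k$-th of them involves the multiplier $S_{16\la^4m_k}-S_{\la^4m_k}$ in $z_k$. Hence it equals $z_k^{2\la m_k}q$, where $q$ is a polynomial and, by \eqref{LP},
\[
\|q\|_\infty\lesssim\|p\|_N\min\big(1,N/(\la^4m_k)\big).
\]
For every $i$, the degrees of $z_\mt q$ in $z_i$ lie in $[m_i-1,O(\la^4m_i)]$. Lemma \ref{hartz} yields $\|(z_\mt q)(L)\|\lesssim(\Log\la)^n\|q\|_\infty$. In \eqref{multi}, this operator acts on the vector $\prod_{i\ne k}\psi_{m_i}(U_i)\,\Gamma^k_{\la,m_k}h$. Summing over $m_i$, $i\ne k$, by Lemma \ref{sq}, and then over $m_k$, we see that the contribution to the $\ell^2$-norm is $O\big((\Log\la)^n\|p\|_N\Theta_\la(h,N)\big)$. Minkowski's inequality finishes the proof.
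\end{proof}

\begin{prop}\label{two}
Let $P(z,w)$ have total degree at most $N$ and vanish on the diagonal, and let $1\le s\le N$. Then
\[
\|P(L,R)h\|\lesssim\Log^{2n+1}(N/s)\,\|P\|_\infty\big(\omega(h,N)+s\|\nabla h\|\big).
\]
\end{prop}

\begin{proof}
We prove two statements by induction on $j$. They concern arbitrary polynomials $P$ in $z,w_1,\dots,w_j$ of degree at most $N$ with $\|P\|_\infty\le1$, and all real $s\in[1,N]$. With $P^\flat$ denoting the result of substituting $z_j$ for $w_j$, they are
\begin{align}
\|P(L,R)h\|&\lesssim\Log^{n+1+j}(N/s)\,|h|_s,\label{Ij}\\
\|(P-P^\flat)(L,R)h\|&\lesssim\Log^{n+1+j}(N/s)\big(\omega(h,N)+s\|\nabla h\|\big),\quad j\ge1.\label{IIj}
\end{align}
The proposition follows by applying \eqref{IIj} successively for $j=n,\dots,1$.

For $j=0$, the bound \eqref{Ij} follows from Proposition \ref{vN}, Lemma \ref{theta}(iii), and Bernstein's inequality. For $j\ge1$, it follows from \eqref{IIj} and from \eqref{Ij} for $j-1$. It remains to derive \eqref{IIj} from \eqref{Ij} for $j-1$.

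Write $P=\sum_{\mu<2N}P_\mu$, where $P_\mu=\Delta_\mu P$ is taken in the variable $w_j$. Let
\[
\phi_1=b_{\lfloor\mu/2\rfloor+1},\qquad\phi_2(\zeta)=\sum_{0\le t\le\min(2\mu,N)}\zeta^t .
\]
Then $\|\phi_1\|_{H^2}\|\phi_2\|_{H^2}\lesssim1$, and the coefficients of $\phi_1\phi_2$ equal $1$ in all degrees that occur in $P_\mu$. Denote by $P_\mu^\theta$ the polynomial $P_\mu$ with $w_j$ frozen at $\theta\in\T$, and put $h_{i,\theta}=(\phi_i(\bar\theta R_j)-\phi_i(\bar\theta L_j))h$. With normalized measure on $\T$,
\[
(P_\mu-P_\mu^\flat)(L,R)h=\int_\T\big(\phi_1(\bar\theta R_j)P_\mu^\theta(L,R)h_{2,\theta}+\phi_2(\bar\theta L_j)P_\mu^\theta(L,R)h_{1,\theta}\big)\,d\theta .
\]
By Parseval's identity, $\|\int\phi(\bar\theta X)g(\theta)\,d\theta\|\le\|\phi\|_{H^2}\|g\|_{L^2}$ for a contraction $X$ and a vector function $g$. Parseval's identity also gives
\[
\|h_{i,\cdot}\|_{L^2}\le\|\phi_i\|_{H^2}\,\omega(h,\min(2\mu,N)),\qquad
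\|\nabla_kh_{i,\cdot}\|_{L^2}\le2\|\phi_i\|_{H^2}\|\nabla h\|.
\]
Applying \eqref{Ij} to $P_\mu^\theta$ at the scale $s'=\min(s,\mu)$, we obtain
\[
\|(P_\mu-P_\mu^\flat)(L,R)h\|\lesssim\Log^{n+j}(N/s')\big(\omega(h,\min(2\mu,N))+s'\|\nabla h\|\big).
\]
For $\mu\le s$, the last factor is at most $3\mu\|\nabla h\|$, so these terms add up to $O(\Log^{n+j}(N/s)\,s\|\nabla h\|)$. There are $O(\Log(N/s))$ other terms. This proves \eqref{IIj}.
\end{proof}

\section{Summation over scales.}\label{sec4}

In this section we assume Hypotheses \ref{hypK} and fix vectors $v_1,\dots,v_n\in\Kcal$ such that
\begin{equation}\label{closed}
\nabla_jv_k=\nabla_kv_j,\qquad\|v_k\|\le1,\qquad1\le j,k\le n.
\end{equation}
We write $v=v_1$ and $U=U_1$. Unless stated otherwise, a polynomial in $(x,y)$ is evaluated at $(L_1,R_1)$ when it acts on a vector, and at $(z_1,w_1)$ when it multiplies a polynomial in $(z,w)$. Put
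\[
\xi_s=M_s^2v,\qquad a_s=\max_k\|M_sJ_sv_k\|.
\]
By \eqref{closed}, $s\nabla_k\xi_s=M_sJ_sv_k$. Thus averaging in the first variable makes $v$ smooth in all variables. Together with \eqref{MJ} and Lemma \ref{ando}, this gives
\begin{equation}\label{as}
s\|\nabla\xi_s\|\le a_s,\qquad\sum_sa_s^2\lesssim1 .
\end{equation}

\begin{lemma}\label{omega}
For $\kappa\ge1$, we have $\sum_r\omega(\xi_r,\kappa r)^2\lesssim\Log\kappa$.
\end{lemma}

\begin{proof}
For each $r$, choose $k$ and $t\le\kappa r$ at which the maximum defining $\omega(\xi_r,\kappa r)$ is attained. If $t\le r$, then $\omega(\xi_r,\kappa r)\le a_r$. Otherwise, put $t'=t-r+1$. Then
\[
J_t=M_rJ_{t'}+x^{t'}(x^{r-1}-M_r)-y^{t'}(y^{r-1}-M_r).
\]
By \eqref{div}, each of the last two terms is $x-y$ times a polynomial of norm $O(r)$. Evaluating at $(L_k,R_k)$ and using \eqref{as}, we get
\[
\omega(\xi_r,\kappa r)\lesssim\|(M_rJ_{t'})(L_k,R_k)v\|+a_r .
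\]
By \eqref{MJ}, $\sum_r|M_rJ_{t'}|^2\lesssim\Log\kappa$ on the bidisc, however $t'\le\kappa r$ depends on $r$. Apply Lemma \ref{ando} separately for each $k$.
\end{proof}

\begin{lemma}\label{column}
Let $K>0$. If polynomials $P_r(z,w)$ vanish on the diagonal and $\|P_r\|_{Kr}\le1$, then $\sum_r\|P_r(L,R)\xi_r\|^2\lesssim K$.
\end{lemma}

\begin{proof}
Write $P_r=\sum_\kappa\Delta_{\kappa r}P_r$, where $\Delta$ is taken in all $2n$ variables, $\kappa\in2^{\mathbb Z}$, and $\kappa r\ge1$. Each term vanishes on the diagonal and has degree less than $2\kappa r$. By \eqref{LP}, its supremum norm is $O((K/\kappa)^{1/2})$.

Apply Proposition \ref{two} with $N=2\kappa r$, taking $s=N$ if $\kappa\le1$ and $s=r$ if $\kappa>1$. By \eqref{as} and Lemma \ref{omega},
\[
\Big(\sum_r\|(\Delta_{\kappa r}P_r)(L,R)\xi_r\|^2\Big)^{1/2}\lesssim(K/\kappa)^{1/2}\cdot
\begin{cases}\kappa,&\kappa\le1,\\ \Log^{2n+2}\kappa,&\kappa>1.\end{cases}
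\]
The sum of the right hand side over $\kappa$ is $O(K^{1/2})$.
\end{proof}

We need polynomials that behave like low-pass and band-pass filters in $x-y$. Let $\chi(t)=4t^3-3t^4$ and
\[
\Phi_s=x^{4(s-1)}\chi(b_s(y/x))=(4x^{s-1}-3M_s)M_s^3,\qquad\Lambda_s=x^{4s}\Phi_s-\Phi_{2s}.
\]
Then $\Phi_1=1$ and, for $s\le s'$,
\begin{equation}\label{filter}
x^{4(s'-s)}\Phi_s=\Phi_{s'}+\sum_{s\le r<s'}x^{4(s'-2r)}\Lambda_r .
\end{equation}
Moreover, there are polynomials $q_s,q_s',q_s''$ of degree $O(s)$ and norm $O(1)$ such that
\begin{equation}\label{factor}
\Lambda_s=q_sM_s^3J_s=q_s'M_s^2J_s^2,\qquad(x^{4(s-1)}-\Phi_s)M_s=q_s''J_s .
\end{equation}
Indeed, $b_{2s}=b_s(1+\zeta^s)/2$ and $\chi'(t)=12t^2(1-t)$. So, with $c_t=1-t(1-\zeta^s)/2$,
\[
\chi(b_s)-\chi(b_{2s})=6\,b_s^3\,(1-\zeta^s)\int_0^1c_t^2(1-b_sc_t)\,dt .
\]
This gives $q_s$ and shows that $q_s$ vanishes for $x=y$. The polynomial $x^{4(s-1)}-\Phi_s$ vanishes there too. The other two factorizations follow from \eqref{div} and $s(x-y)M_s=J_s$. By Lemma \ref{ando}, the polynomials $q_s,q_s',q_s''$ define operators of norm $O(1)$.

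\begin{lemma}\label{error}
Let $K\ge1$. If finitely many polynomials $P_s(z,w)$ vanish on the diagonal and $\|P_s\|_{Ks}\le1$, then
\[
\Big\|\sum_sM_s^3P_s(L,R)v\Big\|\lesssim K^{1/2}.
\]
\end{lemma}

\begin{proof}
Let $Y_s=M_s^3P_s(L,R)v$. For $s\le r$, let $e(s,r)=\|P_s(L,R)\xi_r\|$, and put $E_r=\sum_{s\le r}e(s,r)$. For fixed $\kappa\in\Dcal$, Lemma \ref{column} gives $\sum_se(s,\kappa s)^2\lesssim K/\kappa$. Hence $\sum_rE_r^2\lesssim K$.

If $m\le s$, then Lemma \ref{gain}(i) gives $\|\psi_m(U)Y_s\|\lesssim(m/s)^{1/2}e(s,s)$. If $m>s$, then by \eqref{filter},
\[
x^{4(m-1)}=x^{4(m-s)}(x^{4(s-1)}-\Phi_s)+\sum_{s\le r<m}x^{4(m-2r)}\Lambda_r+\Phi_m .
\]
Multiply this identity by $M_s^3$. By \eqref{factor}, the terms on the right become $J_sM_s^2$, $J_rM_r^2$, and $M_m^2$, respectively, times polynomials of norm $O(1)$. So Lemma \ref{gain}(i) gives
\[
\|L_1^{4(m-1)}\psi_m(U)Y_s\|\lesssim\sum_{s\le r\le m}(r/m)^{1/2}e(s,r).
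\]
Altogether,
\[
\Big\|L_1^{4(m-1)}\psi_m(U)\sum_sY_s\Big\|\lesssim\sum_r\min(r/m,m/r)^{1/2}E_r .
\]
We conclude by Young's inequality and Lemma \ref{sq}.
\end{proof}

Put $u_s=\Phi_sv$ and $\eta_s=\Lambda_sv$. From \eqref{as}, \eqref{factor}, and Lemma \ref{gain}(i), we have
\begin{equation}\label{ueta}
s\|\nabla u_s\|+|\eta_s|_s\lesssim a_s,\qquad\|\psi_m(U)\eta_r\|\lesssim\min(1,r/m)^{1/2}a_r .
\end{equation}

\begin{lemma}\label{mainterm}
The following estimates hold.
\begin{enumerate}[(i)]
\item $[\psi_m(U)\eta_r]_r\lesssim(r/m)^{1/4}a_r$ for $r\le m$.
\item $\sum_m[\psi_m(U)u_m]_m^2\lesssim1$.
\item $\sum_m[L_1^{2Km}\psi_m(U)u_{Km}]_{Km}^2\lesssim K^{-1/4}$ for $K\in\Dcal$.
\end{enumerate}
\end{lemma}

\begin{proof}
By Lemma \ref{theta} and \eqref{ueta}, $\Theta_\la(\psi_m(U)\eta_r,r)$ is bounded by multiples of both $(r/m)^{1/2}a_r$ and $\la^{-1/2}a_r$. Taking the geometric mean and summing over $\la$ gives (i).

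Next we show that, for $K\in\Dcal$ with $K\ge\la^2$ and every $k$,
\begin{equation}\label{chain}
\sum_m\|\Gamma^k_{\la,m}u_{Km}\|^2\lesssim\la^{-1}.
\end{equation}
By Lemma \ref{gain}(ii) and \eqref{ueta}, it suffices to check that $\sum_mQ^k_{\la m}(u_{Km})\lesssim1$. The form $Q^k_T$ is given by a positive operator commuting with $L_1$, so $Q_T^k(L_1h)\le Q_T^k(h)$. Thus we may replace $u_{Km}$ by $M_{Km}^pv$, $p=3,4$. By convexity,
\[
Q^k_{\la m}(M_{Km}^pv)\le\int_{[0,1)^p}Q^k_{\la m}(R_1^{j_m}v)\,dt,\qquad j_m=\sum_{i=1}^p\lfloor Kmt_i\rfloor .
\]
For fixed $t$, the sequence $j_m$ is nondecreasing. Hence the integrand is at most $d_m-d_{4m}$, where $d_m=\|R_k^{\la m}R_1^{j_m}v\|^2$. Its sum over $m$ is at most $2$, and \eqref{chain} follows.

Now fix any $K\in\Dcal$ and put $h_m=\psi_m(U)u_{Km}$. We claim that
\begin{equation}\label{hm}
\Big(\sum_m\|h_m\|^2\Big)^{1/2}\lesssim\Log K,\qquad
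\Big(\sum_m\Theta_\la(h_m,m)^2\Big)^{1/2}\lesssim\la^{-1/4}\Log K .
\end{equation}
By \eqref{filter}, for $s\le Km$,
\begin{equation}\label{back}
u_{Km}=L_1^{4(Km-s)}u_s-\sum_{s\le r<Km}L_1^{4(Km-2r)}\eta_r .
\end{equation}
Taking $s=1$ and using \eqref{ueta}, we get
\[
\|h_m\|\lesssim\|\psi_m(U)v\|+\sum_{r<Km}\min(1,r/m)^{1/2}a_r .
\]
The first bound in \eqref{hm} follows from Lemma \ref{sq} and Young's inequality.

For the second bound, denote by $m'$ the index of summation in $\Theta_\la(h_m,m)^2$. By \eqref{triv}, the terms with $\la^2m'>m$ add up to $O(\la^{-4}\|h_m\|^2)$, which is admissible. In each of the other terms, use \eqref{back} with $s=\la^2m'$. The powers of $L_1$ can be dropped, since they are contractions commuting with $\psi_m(U)$ and $\Gamma^k_{\la,m'}$. The vectors $u_s$ contribute at most
\[
\sum_{m'}\sum_m\|\psi_m(U)\Gamma^k_{\la,m'}u_{\la^2m'}\|^2\lesssim\la^{-1}
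\]
to the sum of squares, by Lemma \ref{sq} and \eqref{chain}. By Minkowski's inequality, the vectors $\eta_r$ contribute to $\Theta_\la(h_m,m)$ at most
\[
\sum_k\sum_{r<Km}\Big(\sum_{m':\,\la^2m'\le r}\|\psi_m(U)\Gamma^k_{\la,m'}\eta_r\|^2\Big)^{1/2}.
\]
Each square root is $O(\la^{-1/2}a_r)$ by Lemma \ref{gain}(iii) and \eqref{ueta}. It is also $O(\min(1,r/m)^{1/2}a_r)$ by \eqref{triv} and \eqref{ueta}. Taking the geometric mean and applying Young's inequality completes the proof of \eqref{hm}.

Assertion (ii) follows from \eqref{hm} with $K=1$. To prove (iii), let $h_m'=L_1^{2Km}h_m$. Applying \eqref{chain} with $k=1$ and the largest $\la$ satisfying $\la^2\le K$ gives $\sum_m\|h_m'\|^2\lesssim K^{-1/2}$. Combining this with Lemma \ref{theta} and \eqref{hm}, we obtain, for every $\la$,
\[
\Big(\sum_m\Theta_\la(h_m',Km)^2\Big)^{1/2}\lesssim\min(K^{-1/4},K^2\la^{-1/4}).
\]
Summation over $\la$ with the weights $(\Log\la)^n$ shows that
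\[
\Big(\sum_m[h_m']_{Km}^2\Big)^{1/2}\lesssim K^{-1/4}\Log^{n+1}K\lesssim K^{-1/8}.\qedhere
\]
\end{proof}

\begin{thm}\label{key}
Assume Hypotheses \ref{hypK} and \eqref{closed}. If $G(z,w)$ is a polynomial and $F=(z_1-w_1)G$, then
\[
\|G(L,R)v_1\|\lesssim\|\partial F\|_\infty .
\]
\end{thm}

\begin{proof}
Let $\|\partial F\|_\infty\le1$, so that $\|G\|_\infty\le1$ by \eqref{div}.

\emph{Step 1: frequency decomposition.} Let $G_\mu=\Delta_\mu G$, where $\Delta_\mu$ is taken in the pair of variables $(z_1,w_1)$. The polynomial $(z_1-w_1)G_\mu$ is obtained from $F$ by the same multiplier shifted by $1$, and $F$ has no component of degree zero in $(z_1,w_1)$. As in \eqref{LP}, this polynomial has norm $O(1/\mu)$, and its partial derivatives have norm $O(1)$. Applying \eqref{div} to it and to its derivatives in the remaining variables, and Bernstein's inequality in $z_1,w_1$, we get
\begin{equation}\label{Gmu}
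\|G_\mu\|_\mu+\mu\|(z_1-w_1)G_\mu\|_\mu\lesssim1 .
\end{equation}

Put $s_\mu=\max(1,\mu/32)$ and write $s=s_\mu$. We split
\[
G_\mu=z_1^{4(s-1)}H'+w_1^{4(s-1)}H'',
\]
where $H'$ and $H''$ are polynomials satisfying \eqref{Gmu}. If $s=1$, take $H'=G_\mu$ and $H''=0$. Otherwise, let the second summand be $S_{\mu/8}G_\mu$, with the multiplier acting in $z_1$ alone. Its monomials have degree more than $\mu/4$ in $w_1$, while those of the first summand have degree more than $\mu/8$ in $z_1$. So both divisions are possible. The bounds \eqref{Gmu} persist because
\[
(z_1-w_1)S_{\mu/8}G_\mu=S_{\mu/8}\big((z_1-w_1)G_\mu\big)+z_1\tilde SG_\mu,
\]
where the multiplier $\tilde S$, given by $\sigma(8t/\mu)-\sigma(8(t+1)/\mu)$, has norm $O(1/\mu)$.

\emph{Step 2: reduction to functions of $z$.} Let $\check\Phi_s$ and $\check\Lambda_r$ be $\Phi_s$ and $\Lambda_r$ with $x$ and $y$ interchanged. By \eqref{filter},
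\[
G_\mu=\Phi_sH'+\check\Phi_sH''+\sum_{r<s}\big(z_1^{4(s-2r)}\Lambda_rH'+w_1^{4(s-2r)}\check\Lambda_rH''\big).
\]
By \eqref{factor}, the $r$-th term of the sum is $M_r^3P_{\mu,r}$, where $P_{\mu,r}$ is divisible by $J_r=r(z_1-w_1)M_r$. Thus $P_{\mu,r}$ vanishes on the diagonal, and \eqref{Gmu} for $H'$ and $H''$ gives $\|P_{\mu,r}\|_\mu\lesssim r/\mu$. For a fixed ratio $K=\mu/r$, Lemma \ref{error} shows that
\[
\Big\|\sum_rM_r^3P_{Kr,r}(L,R)v\Big\|\lesssim K^{-1/2}.
\]
The sum over $K\in\Dcal$ is $O(1)$.

Next, let
\[
\tilde g_\mu(z)=H'(z,z)+H''(z,z)=z_1^{-4(s-1)}G_\mu(z,z).
\]
Then $\Phi_sH'+\check\Phi_sH''-\Phi_s\tilde g_\mu=M_s^3P_\mu$, where $P_\mu$ vanishes on the diagonal and $\|P_\mu\|_\mu\lesssim1$. By Lemma \ref{error} again, these terms contribute $O(1)$; the six values of $\mu$ with $s_\mu=1$ are treated as one term. It remains to estimate
\[
X=\sum_\mu\tilde g_\mu(L)\,u_{s_\mu}.
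\]

\emph{Step 3: estimate of $X$.} Put
\[
g_m(z)=\sum_{\mu:\,s_\mu\le m}G_\mu(z,z)=(S_{32m}G)(z,z).
\]
By \eqref{LP}, $\|g_m\|_\infty\lesssim1$, and by \eqref{Gmu}, $\|\partial g_m\|_\infty\lesssim m$. Thus $\|g_m\|_m\lesssim1$. From \eqref{filter} we obtain
\[
L_1^{4(m-1)}\sum_{\mu:\,s_\mu\le m}\tilde g_\mu(L)u_{s_\mu}=g_m(L)u_m+\sum_{r<m}L_1^{4(m-2r)}g_r(L)\eta_r .
\]
If $s=s_\mu>m$, then $\mu=32s$, the polynomial $\tilde g_\mu$ is divisible by $z_1^{2s}$, and $\|z_1^{-2s}\tilde g_\mu\|_s\lesssim1$. Since $\psi_m(U)$ commutes with the $L_j$, Proposition \ref{vN} gives
\begin{align*}
\|L_1^{4(m-1)}\psi_m(U)X\|\lesssim{}&[\psi_m(U)u_m]_m+\sum_{r<m}[\psi_m(U)\eta_r]_r\\
&+\sum_{K\in\Dcal,\,K\ge2}[L_1^{2Km}\psi_m(U)u_{Km}]_{Km}.
\end{align*}
By Lemma \ref{mainterm}, \eqref{as}, and the inequalities of Young and Minkowski, the right hand side has $\ell^2$-norm $O(1)$ in $m$. Lemma \ref{sq} yields $\|X\|\lesssim1$.
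\end{proof}

\section{Trace formula.}

For $X\in\Ical^{1/2}$, write $\|X\|_\tau=\tau(X^*X)^{1/2}$.

\begin{thm}\label{est}
Assume Hypotheses \ref{hypI}. If a polynomial $F(z,w)$ vanishes on the diagonal, then $F(\At,\Bt)\in\Ical^{1/2}$ and
\[
\|F(\At,\Bt)\|_\tau\le C_n\|\partial F\|_\infty\max_k\|V_k\|_\tau .
\]
\end{thm}

\begin{proof}
Let $\Kcal$ be the Hilbert space obtained from $(\Ical^{1/2},\|\cdot\|_\tau)$ by factoring out null vectors and completing. Put $L_jX=A_jX$, $R_jX=XB_j$, and $v_j=A_j-B_j$. The expression
\[
(L_j-R_j)v_k=A_jA_k-A_jB_k-A_kB_j+B_kB_j
\]
is symmetric in $j$ and $k$. Hence, for $0<\rho<1$, the operators $\rho L_j,\rho R_j$ satisfy Hypotheses \ref{hypK}, and the $v_j$ satisfy \eqref{closed} after normalization.

We have $F=\sum_jF_j$, where
\[
F_j(z,w)=F(z;z_1,\dots,z_{j-1},w_j,\dots,w_n)-F(z;z_1,\dots,z_j,w_{j+1},\dots,w_n).
\]
Here $\|\partial F_j\|_\infty\le4\|\partial F\|_\infty$, and $F_j=(z_j-w_j)G_j$ for a polynomial $G_j$. Comparison of monomials shows that $F_j(\At,\Bt)=G_j(L,R)v_j$. Apply Theorem \ref{key}, with the $j$-th variable in place of the first, to $\rho L,\rho R$, and let $\rho\to1$.
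\end{proof}

\begin{thm}\label{main}
Assume Hypotheses \ref{hypI}. Then there exist finite measures $\nu_{ij}$, $1\le i\le j\le n$, on $\T^n$ such that
\[
\sum_{i\le j}\|\nu_{ij}\|\le C_n\max_k\tau(|V_k|^2),\qquad\nu_{ij}(\T^n)=\tfrac12\tau(V_iV_j),
\]
and, for every $f$ holomorphic near $\overline{\D}^n$, the remainder $\Rcal(f)$ belongs to $\Ical$ and satisfies \eqref{tf}. The constant $C_n$ depends only on $n$. The projection of $\nu_{jj}$ to the $j$-th coordinate gives the second order trace formula for the pair $(A_j,B_j)$.
\end{thm}

\begin{proof}
Let first $f=z^\gamma$. For $1\le j\le n$ and $0\le t<\gamma_j$, put
\[
\alpha=(\gamma_1,\dots,\gamma_{j-1},t,0,\dots,0),\qquad\beta=(0,\dots,0,\gamma_j-1-t,\gamma_{j+1},\dots,\gamma_n).
\]
Then $f(\Bt)-f(\At)=\sum_{j,t}\Bt^\alpha V_j\At^\beta$, and the derivative term in $\Rcal(f)$ equals $\sum_{j,t}\At^\alpha V_j\At^\beta$. Therefore,
\begin{equation}\label{rem}
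\Rcal(f)=\sum_{j,t}(\Bt^\alpha-\At^\alpha)V_j\At^\beta .
\end{equation}
Telescoping $\Bt^\alpha-\At^\alpha$ shows that $\Rcal(f)\in\Ical$ and
\begin{equation}\label{crude}
\|\Rcal(z^\gamma)\|_\Ical\le|\gamma|^2\max_k\|V_k^*V_k\|_\Ical .
\end{equation}
By \eqref{rem} and cyclicity of the trace,
\[
\tau(\Rcal(f))=\sum_{j,t}\tau\big(V_j(\At^\beta\Bt^\alpha-\At^{\alpha+\beta})\big)=\sum_j\tau\big(V_jF^j(\At,\Bt)\big),
\]
where
\[
F^j(z,w)=\int_0^1\frac{\partial f}{\partial z_j}\big(w_1,\dots,w_{j-1},z_j+\theta(w_j-z_j),z_{j+1},\dots,z_n\big)\,d\theta-\frac{\partial f}{\partial z_j}(z).
\]
By linearity, this identity holds for every polynomial $f$. Each $F^j$ vanishes on the diagonal, and its first order partial derivatives are bounded by $2\max_{i,k}\|\partial_i\partial_kf\|_\infty$. The Cauchy--Schwarz inequality and Theorem \ref{est} give
\[
|\tau(\Rcal(f))|\lesssim\max_k\tau(|V_k|^2)\,\max_{i\le j}\Big\|\frac{\partial^2f}{\partial z_i\partial z_j}\Big\|_{L^\infty(\T^n)} .
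\]
So $\tau(\Rcal(f))$ is a bounded linear functional of the array of second derivatives of $f$, regarded as an element of $C(\T^n)^{n(n+1)/2}$. The Hahn--Banach and Riesz theorems provide measures with the stated bound for which \eqref{tf} holds for polynomials.

If $f$ is holomorphic near $\overline{\D}^n$, then, by \eqref{crude}, the remainders of its Taylor polynomials converge to $\Rcal(f)$ in $\Ical$. Their second derivatives converge uniformly on $\T^n$, so \eqref{tf} holds for $f$. The value of $\nu_{ij}(\T^n)$ is found by taking $f=z_iz_j$, for which $\Rcal(f)=V_iV_j$. The last assertion follows by taking $f$ that depends only on $z_j$.
\end{proof}

\begin{thebibliography}{99}

\bibitem{Ando} T. And\^o, \emph{On a pair of commutative contractions}, Acta Sci. Math. (Szeged) \textbf{24} (1963), 88--90.

\bibitem{CGP} A. Chattopadhyay, S. Giri, C. Pradhan, \emph{Estimates and higher-order spectral shift measures in several variables}, arXiv:2307.12604.

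\bibitem{CGPU} A. Chattopadhyay, S. Giri, C. Pradhan, A. Usachev, \emph{Trace formulas in higher dimensions}, arXiv:2303.13298.

\bibitem{DS} K. Dykema, A. Skripka, \emph{Perturbation formulas for traces on normed ideals}, Comm. Math. Phys. \textbf{325} (2014), 1107--1138.

\bibitem{Hartz} M. Hartz, \emph{On von Neumann's inequality on the polydisc}, Math. Ann. \textbf{391} (2025), 5235--5264.

\bibitem{KW} N. J. Kalton, L. Weis, \emph{The $H^\infty$-calculus and sums of closed operators}, Math. Ann. \textbf{321} (2001), 319--345.

\bibitem{KS} E. Kissin, V. S. Shulman, \emph{On fully operator Lipschitz functions}, J. Funct. Anal. \textbf{253} (2007), 711--728.

\bibitem{Kop} L. S. Koplienko, \emph{The trace formula for perturbations of nonnuclear type}, Sibirsk. Mat. Zh. \textbf{25} (1984), 62--71.

\bibitem{Krein} M. G. Krein, \emph{On the trace formula in perturbation theory}, Mat. Sbornik \textbf{33} (1953), 597--626.

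\bibitem{McI} A. McIntosh, \emph{Operators which have an $H_\infty$ functional calculus}, Proc. Centre Math. Anal. Austral. Nat. Univ. \textbf{14} (1986), 210--231.

\bibitem{Parrott} S. Parrott, \emph{Unitary dilations for commuting contractions}, Pacific J. Math. \textbf{34} (1970), 481--490.

\bibitem{Peller} V. V. Peller, \emph{Functions of commuting contractions under perturbation}, Math. Nachr. \textbf{292} (2019), 1151--1160.

\bibitem{PS} D. Potapov, F. Sukochev, \emph{Koplienko spectral shift function on the unit circle}, Comm. Math. Phys. \textbf{309} (2012), 693--702.

\bibitem{S} A. Skripka, \emph{Trace formulas for tuples of commuting contractions}, arXiv:1309.4797.

\bibitem{Var} N. Th. Varopoulos, \emph{On an inequality of von Neumann and an application of the metric theory of tensor products to operators theory}, J. Funct. Anal. \textbf{16} (1974), 83--100.

\end{thebibliography}

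\end{document}
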